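# Operator Growth in Non-Integrable Spin Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The universal operator growth hypothesis predicts that, in a non-integrable spin chain, the $n$-fold commutator of the Hamiltonian with a local observable has norm $(n/\log n)^n e^{O(n)}$, the largest order allowed by locality. We prove this moment form of the hypothesis for nearest-neighbour, translation invariant spin-½ chains. *Every* such chain outside the XYZ, XXZ and free-fermion families has maximal growth.

We also determine the growth exponent. For almost every choice of couplings and every local observable, it equals the width $\Delta$ of the many-body spectrum per site. No coupling is assumed small. In particular, $\pi\Delta/4$ is then the only possible limit of $b_n\log n/n$, where $b_n$ are the Lanczos coefficients.

## 1. Presentation

The size of nested commutators governs several questions on quantum lattice systems, such as heating under a fast drive (Abanin et al., 2015), analyticity in complex time (Araki, 1969; Bouch, 2015) and Krylov complexity (Parker et al., 2019). This paper studies the $n$-fold commutator $L^nO$ of a local observable $O$ with the Hamiltonian $H$ of an infinite chain. Locality gives $\|L^nO\|^{1/n}=O(n/\log n)$. The *universal operator growth hypothesis* of Parker et al. (2019) asserts that non-integrable chains saturate this bound. It was stated for Lanczos coefficients, and we treat its moment form, as in Cao (2021). The difficulty is that the many terms of $L^nO$ may cancel.

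Our approach has some resemblance to the method of De Castro, Espinasse and Rochet (2016). They restrict a commutator to matrices with known forbidden entries and ask whether it vanishes there. They also show that one sparse example decides this for almost every matrix with the same support. We apply the second step to the commutator with $H$ on a ring (Lemma 11). On the infinite chain, the part of $L^\ell O$ that travels a distance $\ell$ is an explicit string of spins in which some local patterns are forbidden. If one commutator with $H$ creates a forbidden pattern, then repeated commutators create many of them, with no cancellation.

Section 2 gives the model, the list of exceptional chains and the growth exponent. Section 3 treats examples, Section 4 presents the commutator method, and Section 5 discusses what remains open. Proofs are in the appendices.

To our knowledge, the lower bound was previously known in one dimension only for Ising chains in a tilted field. Cao (2021) obtained it by observing that these models have no sign problem, see also Sirker (2026). He noted that this property is rare, and left open the value of the exponent. The picture of a string that first grows and then absorbs energy is his. Upper bounds are due to Araki (1969), Bouch (2015) and Avdoshkin and Dymarsky (2020), who also argued that they reflect the behaviour of chaotic chains. Strings with local defects are the main tool in proofs of the absence of local conserved quantities (Shiraishi, 2019; Yamaguchi et al., 2024; Hokkyo, 2025). The use of free fermions on rings of prime length comes from Keating et al. (2015).

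## 2. Model and Maximal Growth

### 2.1 The Model

Let $\sigma^1,\sigma^2,\sigma^3$ be the Pauli matrices and $\sigma(v)=\sum_a v_a\sigma^a$. Given $\mathsf J\in\mathbb R^{3\times3}$ and $f\in\mathbb R^3$, consider
$$H=\sum_{x\in\mathbb Z}h_x,\qquad h_x=\sum_{a,b}\mathsf J_{ab}\,\sigma^a_x\sigma^b_{x+1}+\sigma(f)_x,\qquad LA=[H,A].$$
Up to a constant, this is the general translation invariant nearest-neighbour chain. We assume $\mathsf J\ne0$ and set $\kappa=\sum|\mathsf J_{ab}|+\sum|f_a|$.

Denote by $\tau$ the normalized trace, by $\|A\|$ the operator norm, and let $\|A\|_2^2=\tau(A^*A)$. A local operator $A$ has a spectral measure $\mu_A$ on $\mathbb R$, with moments $\tau(A^*L^nA)$. An *observable* is a local, Hermitian, non-scalar operator $O$ with $\|O\|_2=1$. Its Lanczos coefficients $b_n$ are the recurrence coefficients of the orthonormal polynomials of $\mu_O$. Put
$$\Gamma_n=\frac{e\log n}{n}\,\|L^nO\|_2^{1/n},\qquad \underline\Gamma=\liminf_n\Gamma_n,\qquad\overline\Gamma=\limsup_n\Gamma_n .$$

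For an interval $I$, let $H_I$ be the sum of the $h_x$ with $x,x+1\in I$, and $L_I=[H_I,\cdot]$. Let $W_m$ be the difference between the extreme eigenvalues of $H_{[1,m]}$. Since $|W_{m+m'}-W_m-W_{m'}|\le2\kappa$, the *bandwidth per site* $\Delta=\lim W_m/m$ exists, and $|W_m-\Delta m|\le2\kappa$. Products of the two-site states $(1\pm\sigma^a\otimes\sigma^b)/4$ show that $\Delta\ge\max|\mathsf J_{ab}|>0$.

**Proposition 1.** *For every chain and every observable, $\overline\Gamma\le\Delta$.*

A proof is given in Section A.1.

### 2.2 Maximal growth

We say that $O$ has *maximal growth* if $\underline\Gamma>0$. By Proposition 1, this means $\|L^nO\|_2=(n/\log n)^ne^{O(n)}$ for all large $n$.

**Definition 2 (Solvable chains).** The chain is *solvable* if one of the following holds.

- (I) $f=0$ and $\mathsf J$ is symmetric.
- (II) For some $d\ne0$, $f\in\mathbb Rd$ and $\mathsf J$ commutes with the rotations about $d$.
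- (III) For some $d\ne0$, $f\in\mathbb Rd$ and $\mathsf Jd=\mathsf J^\top d=0$.

These are classical integrable models. Family (I) is the XYZ chain (Baxter, 1972). A site-dependent rotation about $d$ turns (II) into the XXZ chain in a longitudinal field (Yang and Yang, 1966). Family (III) consists of free fermions (Lieb et al., 1961).

**Definition 3 (Admissible observables).** If $\mathsf J$ is invertible, every observable is *admissible*. Otherwise, the admissible observables are the single-site operators $\sigma(v)$, where the unit vector $v$ lies neither in the range of $\mathsf J$ nor in that of $\mathsf J^\top$.

**Theorem 4.** *If the chain is not solvable, then every admissible observable has maximal growth.*

The proof is in Section A.5. No genericity is assumed, so the theorem covers every non-integrable chain of this class.

### 2.3 The growth exponent

**Theorem 5.** *For Lebesgue-almost every $(\mathsf J,f)$, every observable satisfies*
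$$\overline\Gamma=\Delta,\qquad \underline\Gamma\ge\frac{e\log2}{2}\,\Delta>0.94\,\Delta,\qquad \lim_{\beta\to\infty}\frac1\beta\log\log\|e^{\beta H}Oe^{-\beta H}\|_2=\Delta .$$

This is proved in Appendix B. An infinite temperature correlation function is thus controlled, at high frequency, by the two extreme energy densities of the chain.

**Corollary 6.** *Under the assumptions of Theorem 4, $\limsup b_n\log n/n>0$. Under those of Theorem 5,*
$$\liminf_n\frac{b_n\log n}{n}\le\frac{\pi\Delta}4\le\limsup_n\frac{b_n\log n}{n}.$$

## 3. Some Concrete Models

### 3.1 The XYZ chain in a field

Let $\mathsf J$ be diagonal and invertible, and $f\neq0$. Unless $\mathsf J$ is invariant under the rotations about $f$, every observable has maximal growth, however weak the field. This includes the anisotropic XXZ chain in a transverse field.

### 3.2 Dzyaloshinskii–Moriya interactions

If $\mathsf J$ is invertible and its antisymmetric part does not commute with its symmetric part, then every observable has maximal growth, even for $f=0$.

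### 3.3 Degenerate couplings

Theorem 4 applies to the XY chain with a nonzero in-plane field. It also applies to the quantum East model $\sum_x(1-\sigma^3_x)\sigma^1_{x+1}+\lambda\sigma^3_x$, for every $\lambda$. For the Ising chain in a tilted field, it gives the order of growth found by Cao (2021).

## 4. Bounding the Growth from Below

### 4.1 The commutator of two distant copies

Let $[1,r]$ be the smallest interval supporting $O$, and let $O'$ be the translate of $O$ starting at site $r+\ell$. The *string* is
$$\Sigma_\ell=[O',L^\ell O].$$

Let $\mathsf E(c)$ be the matrix of $y\mapsto c\times y$, and $\mathsf E_c=\mathsf E(e_c)$ for $c\in\{1,2,3\}$. Define a linear map $\mathsf S$, from operators on $N\geq1$ consecutive sites to $3\times3$ matrices, by
$$\mathsf S(\sigma^{c_1}\otimes\dots\otimes\sigma^{c_N})=\mathsf E_{c_1}\mathsf J\cdots\mathsf E_{c_N}\mathsf J ,$$
and by $\mathsf S=0$ on Pauli products containing an identity factor. Then $\mathsf S(T\otimes T')=\mathsf S(T)\mathsf S(T')$.

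**Lemma 7.** *With $P_a=[\sigma^a_r,O]$ and $Q_b=[O',\sigma^b_{r+\ell}]$,*
$$\Sigma_\ell=(2i)^{\ell-1}\sum_{a,b,c}\big(\mathsf J\mathsf E_{c_1}\mathsf J\cdots\mathsf E_{c_{\ell-1}}\mathsf J\big)_{ab}\;P_a\otimes\sigma^{c_1}\otimes\dots\otimes\sigma^{c_{\ell-1}}\otimes Q_b, \tag{1}$$
*and $\|\Sigma_\ell\|\le2\|O\|^2(2\kappa)^\ell$. If $O$ is admissible, there are an integer $s$ and operators $T_a^-,T_b^+$, independent of $N$, such that for every operator $T$ on $N$ sites,*
$$\tau\big((T_a^-\otimes T\otimes T_b^+)\,\Sigma_{N+s}\big)=(2i)^N\big(\mathsf J\,\mathsf S(T)\big)_{ab}. \tag{2}$$

Both entries of the commutator $\Sigma_\ell$ are built from $O$. So if the string has high frequencies, then so does $O$.

**Lemma 8.** *Let $\delta>0$. Suppose that, for every large $n$, there are a translate $O'$ of $O$ and an integer $m\sim n/\log n$ with*
$$\|L^n[O',L^mO]\|_2\ge e^{-o(n)}(\delta m)^n .$$
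*Then, for every large $n$, some $k\in[n/2,n+m]$ satisfies*
$$\|L^kO\|_2\ge e^{-o(n)}\Big(\frac\delta\Delta\Big)^nk!\,\Big(\frac{\Delta}{\log n}\Big)^k. \tag{3}$$
*In particular, $O$ has maximal growth.*

### 4.2 Forbidden patterns

By (1), an operator $T_0$ with $\mathsf J\,\mathsf S(T_0)=0$ is a forbidden pattern: no string contains it.

**Definition 9 (Witness).** A *witness* is an operator $T=B\otimes T_0\otimes B'$ on $q$ sites, each factor occupying at least one site, such that $\mathsf J\,\mathsf S(T_0)=0$ and the matrix $\mathsf D=\mathsf S(L_{[1,q]}T)$ is not nilpotent.

**Proposition 10.** *If there is a witness, then every admissible observable has maximal growth.*

Theorem 4 is thereby reduced to computations with $3\times3$ matrices.

## 5. Discussion

We have proved the moment form of the hypothesis for nearest-neighbour spin-½ chains, and found the exponent for almost all of them. The pointwise form $b_n\sim An/\log n$ is not proved here. Corollary 6 only identifies $A$. Known derivations of such asymptotics use regularity of the spectral measure (Lunt et al., 2025), which moment bounds do not provide.

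Three other questions remain. The first is the convergence of $\Gamma_n$, which Theorem 5 confines to a window of 6%. The loss arises because the two copies of $O$ in $\Sigma_\ell$ may share the frequency of the string. The second is the growth of non-admissible observables when $\mathsf J$ is singular. The third concerns larger spins and longer ranges, where the chains without a witness would have to be classified.

## Appendix A. Establishing the Maximal Growth

### A.1 Proof of Proposition 1

Let $A$ be supported in an interval $I$ of $r$ sites, and let $\Lambda\supseteq I$ be a finite interval. We have $\|e^{zL_I}A\|\le e^{|z|W_r}\|A\|$. Duhamel's formula reads
$$e^{zL_\Lambda}A=e^{zL_I}A+\sum_x\int_0^ze^{(z-w)L_\Lambda}[h_x,e^{wL_I}A]\,dw,$$
where $x$ runs over the at most two bonds of $\Lambda$ leaving $I$.

Iterate this formula. Each step adds one site to the support. The $k$-th step gives at most $2^k$ terms, each of norm at most $\|A\|\,e^{|z|(\Delta(r+k)+2\kappa)}(2\kappa|z|)^k/k!$. Hence
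$$\|e^{zL_\Lambda}A\|\le\|A\|\exp\big(|z|(\Delta r+2\kappa)+4\kappa|z|e^{\Delta|z|}\big). \tag{4}$$
Since $L_\Lambda^kA=L^kA$ for large $\Lambda$, Cauchy's estimates show that $e^{zL}A$ is entire, is the limit of $e^{zL_\Lambda}A$, and satisfies (4).

Apply Cauchy's estimate on the circle $|z|=(\log n-3\log\log n)/\Delta$. Uniformly for $0\le k\le3n$,
$$\|L^kO\|\le e^{o(n)}\,k!\,(\Delta/\log n)^k. \tag{5}$$
The case $k=n$ is the claim. ∎

### A.2 Proof of Lemma 7

Expand $L^\ell O$ into nested commutators with the terms of $H$. Only those acting on site $r+\ell$ can fail to commute with $O'$. To reach this site, one must apply the two-site terms on the bonds $r,\dots,r+\ell-1$, in this order. This gives the norm bound. Formula (1) follows from $[\sigma^{a},\sigma^b]=2i\sum_c(\mathsf E_c)_{ba}\sigma^c$.

For operators $T^\pm$ on the supports of $O$ and $O'$, we obtain
$$\tau\big((T^-\otimes T\otimes T^+)\Sigma_{N+1}\big)=(2i)^N\,y^\top\mathsf J\,\mathsf S(T)\,y',\qquad y_a=\tau(T^-P_a),\quad y'_b=\tau(T^+Q_b).$$

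Suppose that $\mathsf J$ is singular and $O=\sigma(v)$. Then $y$ and $y'$ range over $v^\perp$. By admissibility, $y^\top\mathsf J$ ranges over the row space of $\mathsf J$, and $\mathsf Jy'$ over its column space. Since $\mathsf S(T)$ ends with a factor $\mathsf J$, we get (2) with $s=1$.

Suppose that $\mathsf J$ is invertible. Let $\mathsf C=(\det\mathsf J)\,\mathsf J^{-\top}$ be its cofactor matrix, so that
$$\mathsf J\,\mathsf E(c)\,\mathsf J^\top=\mathsf E(\mathsf Cc). \tag{6}$$
The products $\mathsf E(c)\mathsf E(c')=c'c^\top-(c\cdot c')\mathrm I$ span all matrices, because $\mathsf X\mapsto\mathsf X-(\operatorname{tr}\mathsf X)\mathrm I$ is invertible. With (6), this shows that

$(\ast)$ every $3\times3$ matrix is the image under $\mathsf S$ of a combination of the operators $\sigma^c\otimes\sigma^{c'}$.

As $O$ acts nontrivially on its end sites, we can choose $y,y'\ne0$. By $(\ast)$, two further sites on the left turn $y^\top\mathsf J$ into $e_a^\top\mathsf J$, and two on the right turn $y'$ into $e_b$. After rescaling, this gives (2) with $s=5$. ∎

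### A.3 Proof of Lemma 8

Leibniz's rule gives
$$L^n[O',L^mO]=\sum_{j=0}^n\binom nj\,[L^jO',L^{n-j+m}O].$$
Set $\alpha=\Delta/\log n$, and let $\theta$ be the maximum of $\|L^kO\|_2/(k!\,\alpha^k)$ over $n/2\le k\le n+m$.

In each term use $\|[A,A']\|_2\le2\|A\|\,\|A'\|_2$. Put the norm $\|\cdot\|_2$ on the factor with the higher power of $L$, and bound the other factor by (5). The term is then at most
$$e^{o(n)}\binom nj j!\,(n-j+m)!\,\alpha^{n+m}\theta\le e^{o(n)}\,n!\,(n+m)^m\alpha^{n+m}\theta=e^{o(n)}(\alpha n)^n\theta ,$$
because $(n+m)^m=e^{n+o(n)}$ and $\alpha^m=e^{o(n)}$. Comparing with the hypothesis yields (3).

By (3), $\|L^kO\|_2^{1/k}\ge cn/\log n$ for a constant $c>0$. The left side is nondecreasing in $k$, so the same bound holds at $k=2n$ and $k=2n+1$. Thus $\underline\Gamma>0$. ∎

### A.4 Proof of Proposition 10

Let $\Sigma=\Sigma_{qk+s}$ and $\Theta=T_a^-\otimes T^{\otimes k}\otimes T_b^+$. We have $\tau(\Theta L^k\Sigma)=(-1)^k\tau((L^k\Theta)\Sigma)$. Expand $L^k\Theta$ as a sum over sequences of $k$ bonds.

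If a copy of $T_0$ meets none of the bonds, the term vanishes by (1). Two copies of $T_0$ are separated by at least two sites, so a bond meets at most one copy. Hence, in a nonzero term, each copy meets exactly one bond. That bond lies inside the corresponding block $T$.

Bonds in different blocks commute, so the $k!$ orders contribute equally. Bonds of a block that miss $T_0$ contribute nothing to $\mathsf D$. By (2),
$$\tau(\Theta L^k\Sigma)=(-1)^kk!\,(2i)^{qk}\,(\mathsf J\mathsf D^k)_{ab}.$$

The matrix $\mathsf D$ has the form $\mathsf D'\mathsf J$, so $\|\mathsf D^{k+1}\|\le\|\mathsf D'\|\,\|\mathsf J\mathsf D^k\|$. It also has positive spectral radius. Therefore, for constants $c>0$ and $C\ge1$ and all $k\geq 1$,
$$\|L^k\Sigma\|_2\ge c^kk!,\qquad\|\Sigma\|_2\le C^k. \tag{7}$$

For $n\ge k$, Hölder's inequality for $\mu_\Sigma$ gives $\|L^k\Sigma\|_2\le\|\Sigma\|_2^{1-k/n}\|L^n\Sigma\|_2^{k/n}$. Thus $\|L^n\Sigma\|_2\ge(ck/eC)^n$. Choose $k$ so that $m=qk+s\sim n/\log n$, and apply Lemma 8. ∎

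### A.5 Proof of Theorem 4

We use two forbidden patterns: an identity factor, and a pattern created by the field.

**Identity factors.** Write $\mathsf J=\sum_\nu u_\nu v_\nu^\top$, let $\mathsf C$ be the cofactor matrix, and put $\mathsf N=\mathsf C\mathsf J-\mathsf J\mathsf C$. We claim that
$$T=\sigma(c)\otimes1\otimes\sigma(c')\qquad\text{gives}\qquad\mathsf D=2i\,\mathsf E(c)\,\mathsf N\,\mathsf E(c')\,\mathsf J. \tag{8}$$
The field leaves the identity factor in place and does not contribute. Hence
$$\mathsf D=2i\sum_\nu\Big(\mathsf E(u_\nu\times c)\mathsf J\mathsf E(v_\nu)\mathsf J\mathsf E(c')+\mathsf E(c)\mathsf J\mathsf E(u_\nu)\mathsf J\mathsf E(v_\nu\times c')\Big)\mathsf J .$$

The sums do not depend on the decomposition of $\mathsf J$. Take $u_\nu=e_\nu$ and $v_\nu=\mathsf J^\top e_\nu$. Using $\mathsf E(u\times c)=cu^\top-uc^\top$ and $y^\top\mathsf E(v)=-v^\top\mathsf E(y)$, we find
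$$\sum_\nu\mathsf E(u_\nu\times c)\,\mathsf J\,\mathsf E(v_\nu)=\mathsf J\,\mathsf E(\mathsf J^\top c)=\mathsf E(c)\,\mathsf C .$$
The last equality follows from (6) for invertible $\mathsf J$, and by continuity in general. Applying this identity to $\mathsf J^\top$ and transposing gives $\sum_\nu\mathsf E(u_\nu)\mathsf J\mathsf E(v_\nu\times c')=-\mathsf C\,\mathsf E(c')$. This proves (8).

**Fields.** Put $F=\sum_x\sigma(f)_x$. A nonzero commutator $[\sigma^a\otimes\sigma^b,\sigma^c\otimes\sigma^{c'}]$ always has an identity factor. So if $T=B\otimes T_0\otimes B'$ is a combination of Pauli products without identity factors, and $\mathsf J\mathsf S(T_0)=0$, then
$$\mathsf D=\mathsf S(B)\,\mathsf S([F,T_0])\,\mathsf S(B'). \tag{9}$$

We now distinguish four cases.

**Case 1: $\mathsf J$ is invertible.** We show that a chain without a witness is solvable.

If $\mathsf N\ne0$, then (8) gives $\mathsf D\ne0$ for some $c,c'$. By $(\ast)$, appending two sites to $T$ replaces $\mathsf D$ by $\mathsf D\mathsf D^*$, which is not nilpotent. So $\mathsf N=0$, which means that $\mathsf J$ commutes with $\mathsf J^\top$.

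Let $\mathcal N$ be the kernel of $\mathsf S$ on the span of the $\sigma^{c_1}\otimes\sigma^{c_2}\otimes\sigma^{c_3}$. If some $T_0\in\mathcal N$ has $\mathsf S([F,T_0])\ne0$, then (9) and $(\ast)$ give a witness. So $\mathcal N$ is invariant under $[F,\cdot]$, hence under simultaneous rotation of the three spins by any rotation $R$ in the group generated by $\mathsf E(f)$.

For nonzero real vectors, $\sigma(c_1)\otimes\sigma(c_2)\otimes\sigma(c_3)$ lies in $\mathcal N$ exactly when $\det(y,c_2,y')=0$ for all $y\perp\mathsf J^{-1}c_1$ and $y'\perp\mathsf J^{-\top}c_3$. This happens exactly when these two planes coincide and contain $c_2$.

Fix $d\ne0$, take $c_1=\mathsf Jd$ and $c_3=\mathsf J^\top d$, and let $c_2$ range over $d^\perp$. Invariance shows that $\mathsf J^{-1}R\mathsf Jd$ is orthogonal to every $Rc_2$, so it is parallel to $Rd$. Thus $R^{-1}\mathsf J^{-1}R\mathsf J$ is a real scalar matrix. Its determinant is $1$, so $\mathsf J$ commutes with $R$.

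If $f\ne0$, we are in family (II). If $f=0$, then either $\mathsf J$ is symmetric, which is (I), or it commutes with its antisymmetric part $\mathsf E(d)\ne0$, which is (II).

**Case 2: $\mathsf J$ has rank two and $\ker\mathsf J\ne\ker\mathsf J^\top$.** Write $\mathsf C=\xi\eta^\top$, where $\mathsf J^\top\xi=0$ and $\mathsf J\eta=0$. The vectors $t=\mathsf J\xi$ and $t'=\mathsf J^\top\eta$ are nonzero, with $t\perp\xi$ and $t'\perp\eta$. We have $\mathsf N=\xi t'^\top-t\eta^\top$, so (8) gives
$$\frac{\operatorname{tr}\mathsf D}{2i}=(t'\times c')\cdot\mathsf J(c\times\xi)-(\eta\times c')\cdot\mathsf J(c\times t).$$

If $\mathsf J(\xi\times t)\ne0$, this vector is not parallel to both $t'$ and $\eta$. Taking $c=t$ or $c=\xi$, we get $\operatorname{tr}\mathsf D\ne0$ for some $c'$.

If $\mathsf J(\xi\times t)=0$, then $\eta,\xi,t$ are mutually orthogonal. After a global rotation they are parallel to $e_1,e_2,e_3$. Then
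$$\mathsf J=j_1e_1e_3^\top+j_2e_3e_2^\top+j_3e_3e_3^\top,\qquad \mathsf N=\lambda(j_1e_2e_3^\top-j_2e_3e_1^\top),$$
with $\lambda j_1j_2\ne0$. For $c=e_1$ and $c'=e_2$, we get $\mathsf De_2=2i\lambda j_2^2e_2$. In both situations there is a witness.

**Case 3: $\mathsf Jd=\mathsf J^\top d=0$ for a unit vector $d$, and $\mathsf E(d)\mathsf J$ is not nilpotent.** This covers the remaining matrices of rank two, and $\mathsf J=uv^\top$ with $u,v$ not parallel.

As the chain is not in (III), some $y\perp d$ has $d\cdot(f\times y)\ne0$. For every $z$, we have $\mathsf J\mathsf E(z)\mathsf J=(d\cdot z)\,\mathsf J\mathsf E(d)\mathsf J$. So $\sigma(y)$ is a forbidden pattern. By (9), $T=\sigma(d)\otimes\sigma(y)\otimes\sigma(d)$ gives
$$\mathsf D=2i\,\big(d\cdot(f\times y)\big)\,(\mathsf E(d)\mathsf J)^3 ,$$
and $T$ is a witness.

**Case 4: $\mathsf J$ is symmetric of rank one.** After a rotation, $h_x=J\sigma^3_x\sigma^3_{x+1}+f_1\sigma^1_x+f_3\sigma^3_x$. As the chain is not in (II) or (III), $f_1f_3\ne0$. Here we need a slower string.

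Let $O$ sit at site $0$ and $O'$ at site $\ell$. A nested commutator reaches a new site with a factor $\sigma^3$, and can move on only after $f_1\sigma^1$ has acted there. Hence
$$\Sigma:=[O',L^{2\ell-1}O]=J(-4Jf_1)^{\ell-1}\,[\sigma^3,O]\otimes(\sigma^1)^{\otimes(\ell-1)}\otimes[O',\sigma^3].$$
The end factors are nonzero by admissibility.

Take $\ell=3k+1$ and argue as in Section A.4, with $T=\sigma^1\otimes\sigma^2\otimes\sigma^1$. In each block, only the term $f_3\sigma^3$ on the middle site contributes, with a factor of modulus $2|f_3|$. So (7) holds, and we conclude as before with $m=6k+1$. ∎

## Appendix B. The Growth Exponent

Let $H_N$ be the Hamiltonian on the ring $\mathbb Z/N\mathbb Z$, and let $V_N$ be the space of translation invariant vectors. Consider the closed string
$$S_N=\sum_c\operatorname{tr}(\mathsf E_{c_1}\mathsf J\cdots\mathsf E_{c_N}\mathsf J)\,\sigma^{c_1}\otimes\dots\otimes\sigma^{c_N}.$$
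It is Hermitian and translation invariant.

### B.1 Rings of prime length

**Lemma 11.** *Let $p\ge5$ be prime. For almost every $(\mathsf J,f)$, the restriction of $H_p$ to $V_p$ has simple spectrum, and $\langle\psi,S_p\psi'\rangle\ne0$ for any two eigenvectors in $V_p$ with different eigenvalues.*

**Proof.** Let $(\mathsf J,f)$ range over $\mathbb C^{12}$. We first show that the eigenvalues on $V_p$ have the full symmetric group as monodromy group.

*A free-fermion line.* Put $a=(\sigma^1-i\sigma^2)/2$ and $\zeta=e^{2\pi i/p}$. Up to a scalar shift, our family contains
$$\sum_x\big(a_x^*a_{x+1}+\phi\,a_x^*a_x\big),\qquad\phi\in\mathbb C .$$
Its eigenvectors are the orthogonal Slater determinants $\psi_K$, indexed by $K\subseteq\mathbb Z/p\mathbb Z$. For $K=\{k_1,\dots,k_M\}$ and particle positions $0\le x_1<\dots<x_M<p$,
$$\psi_K(x_1,\dots,x_M)=\det(z_i^{x_j}),\qquad z_i=(-1)^{M-1}\zeta^{k_i}.$$
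The space $V_p$ is spanned by the $\psi_K$ for which the elements of $K$ sum to zero. Only such sets are considered below. The eigenvalues are
$$E_K=\phi|K|+\sum_k g_K(k)\zeta^k,\qquad g_K=(-1)^{|K|-1}\mathbf 1_K .$$

Call $(K,K')$ an *edge* if $K$ is obtained from $K'$ by deleting $0$, or by replacing two distinct nonzero elements by their sum, this sum not being in $K'$.

The edges connect every set to $\emptyset$. Indeed, let $K'$ be nonempty with $0\notin K'$. It contains two elements $k_1\ne k_2$. If no replacement were possible, the progression $k_2,k_2+k_1,\dots$ would stay in $K'$ until it reached $k_1$. But it reaches $0$ first.

*Crossings.* Fix an edge, and let $\phi_*$ be the value at which $E_K=E_{K'}$. We claim that no other pair of eigenvalues coincides at $\phi_*$.

Suppose $E_A=E_{A'}$ there, with $A\ne A'$ and $j=|A'|-|A|\ge0$. The only rational linear relation among the $\zeta^k$ is that their sum vanishes. So, for some integer $c$,
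$$g_{A'}-g_A=j(-1)^{|K|}u+c,\qquad u=\mathbf 1_K+\mathbf 1_{K'}.$$
The function $u$ equals $1$ at one or three points, and is even elsewhere.

If $j$ is even, then $\mathbf 1_{A'}-\mathbf 1_A$ has constant parity. So $A'$ is the complement of $A$, which makes $j$ odd, a contradiction.

Thus $j$ is odd, and the left side is $(-1)^{|A|}(\mathbf 1_A+\mathbf 1_{A'})$. Its oscillation is at most $2$, so $j=1$. Sum the relation over $k$. Since $(-1)^M(2M+1)\equiv1\pmod 4$ for all $M$, we get $4\mid c$. A point where $u=1$ gives $|c|\le3$, so $c=0$ and $\mathbf 1_A+\mathbf 1_{A'}=u$.

Hence $A$ contains $K\cap K'$ and has $|K|$ elements. It has at most one further element, which the zero-sum condition determines. So $(A,A')=(K,K')$, as claimed. In particular the spectrum is simple for all but finitely many $\phi$.

*Transpositions.* Let $z_j$ and $z'_i$ be the numbers attached to $K$ and $K'$, so that $(z_j/z'_i)^p=-1$. Put $z_0=0$. The Cauchy–Binet formula gives
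$$\langle\psi_{K'},a_0^*\psi_K\rangle=2^{|K|}\det\Big(\frac1{1-z_j/z'_i}\Big)_{1\le i\le|K|+1,\ 0\le j\le|K|}.$$
This Cauchy determinant is nonzero. By translation invariance, $\sum_x\sigma^1_x$ has a matrix element of some modulus $\gamma>0$ between the two normalized states. Its diagonal elements vanish.

Add $\varepsilon\sum_x\sigma_x^1$ to the Hamiltonian. Near $(\phi_*,0)$, the squared difference of the two colliding eigenvalues is holomorphic and equals
$$(\phi-\phi_*)^2+4\gamma^2\varepsilon^2+O(|\phi-\phi_*|^3+|\varepsilon|^3).$$
For fixed $\phi\ne\phi_*$ close to $\phi_*$, it has a simple zero in $\varepsilon$ near $i(\phi-\phi_*)/2\gamma$. A loop around this zero exchanges $E_K$ and $E_{K'}$ and fixes the other eigenvalues. The labels are single-valued on the line $\varepsilon=0$, and the edges form a connected graph. So these transpositions generate the symmetric group.

*Conclusion.* Over the set of parameters with simple spectrum, the ordered pairs $(\Pi,\Pi')$ of distinct spectral projections therefore form a connected covering. The function $\chi=\operatorname{Tr}(\Pi S_p\Pi'S_p)$ is holomorphic on it. At real parameters it equals $|\langle\psi,S_p\psi'\rangle|^2$.

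If $\chi$ vanished identically, then $[H_p,S_p]$ would vanish on $V_p$ for all parameters. But for $\mathsf J=e_1e_2^\top$ and $f=e_1$, we have $S_p=(\sigma^3)^{\otimes p}$ and $[H_p,S_p]=2(\sum_x\sigma^1_x)S_p$. This operator does not annihilate the fully polarized vector.

So the product of $\chi$ over all pairs is a nonzero holomorphic function of the parameters. Its real zeros have measure zero. ∎

**Lemma 12.** *As $p\to\infty$ along the primes, the difference $W_p^0$ between the extreme eigenvalues of $H_p$ on $V_p$ is at least $\Delta p-O(\log p)$.*

**Proof.** Let $k=\lceil3\log_2p\rceil$. Let $\varrho$ be the product of an extreme eigenstate of $H_{[1,p-k]}$ and the maximally mixed state on the other $k$ sites. Let $U$ be the shift, so that $\Pi_0=p^{-1}\sum_jU^j$ projects onto $V_p$.

For $0<j<p$, the permutation $U^j$ is a single cycle. So, for a Pauli product $A$, the unnormalized partial trace of $U^jA$ over $k$ sites is unitary. Hence $|\operatorname{Tr}(\varrho U^jA)|\le2^{-k}\le p^{-3}$, and
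$$\frac{\operatorname{Tr}(\varrho\,\Pi_0H_p)}{\operatorname{Tr}(\varrho\,\Pi_0)}=\operatorname{Tr}(\varrho H_p)+O(1/p).$$
The left side is a convex combination of eigenvalues on $V_p$. Using both extreme eigenstates gives $W_p^0\ge W_{p-k}-O(k)$. ∎

From now on, $\mathsf J$ is invertible and the conclusion of Lemma 11 holds for all primes $p\ge5$. This excludes a null set that does not depend on $O$.

### B.2 From one ring to long rings

**Lemma 13.** *Let $\varepsilon>0$. For every large enough $\beta$, there is $c>0$ such that*
$$\|e^{\beta H_N}S_Ne^{-\beta H_N}\|_2\ge c\,e^{(\Delta-\varepsilon)\beta N}$$
*for all $N$ in an infinite set with bounded gaps.*

**Proof.** The square of the left side is $2^{-N}Z_N$, where
$$Z_N=\operatorname{Tr}(e^{2\beta H_N}S_Ne^{-2\beta H_N}S_N).$$
We use a continuous-time version of the spatial transfer matrix of Suzuki (1985).

Expand both exponentials in the twelve Pauli terms of each bond. Write $(2\beta)^k/k!$ as the volume of a simplex of ordered times in $[0,2\beta]$. Let $\Omega$ be the set of data carried by one bond:

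- for each exponential, a finite set of times labelled by Pauli terms;
- for each copy of $S_N$, a matrix index in $\{1,2,3\}$.

Give the times Lebesgue measure, weighted by the moduli of the corresponding couplings. The total mass of $\Omega$ is $9e^{4\beta\kappa}$.

The trace factorizes over sites, and the factor at $x$ depends only on the data of the bonds $x-1$ and $x$. Thus
$$Z_N=\int_{\Omega^N}\prod_{x\in\mathbb Z/N\mathbb Z}\mathcal K(\omega_{x-1},\omega_x)\,d\omega .$$
Here $\mathcal K$ is a sign times the trace of a product of four $2\times2$ matrices. Two are unitary, and two have the form $\sum_c(\mathsf E_c\mathsf J)_{ab}\sigma^c$. Hence $|\mathcal K|\le2\kappa^2$, and $\mathcal K$ does not depend on $N$.

We recall the theorems of Weyl and Lidskii (Simon, 2005, Chapters 1 and 3). The eigenvalues $\lambda_i$ of a Hilbert–Schmidt integral operator, counted with algebraic multiplicity, satisfy $\sum|\lambda_i|^2\le\|\mathcal K\|_{L^2}^2$. For $N\ge2$, the cyclic integral above equals $\sum\lambda_i^N$.

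Let $\rho(\beta)=\max|\lambda_i|$. Applying Lemma 11 to the two extreme eigenvectors in $V_p$, we obtain
$$c_p\,e^{2\beta W_p^0}\le Z_p\le\rho(\beta)^{p-2}\,(18\kappa^2)^2e^{8\beta\kappa},$$
where $c_p>0$ does not depend on $\beta$. Let $\beta\to\infty$ and then $p\to\infty$. By Lemma 12, $\liminf_\beta\beta^{-1}\log\rho(\beta)\ge2\Delta$.

Fix a large $\beta$, so that $\rho\ge2e^{2(\Delta-\varepsilon)\beta}$. Suppose there are $t$ distinct eigenvalues of modulus $\rho$. Their Vandermonde matrix is invertible, so their contribution to one of $Z_N,\dots,Z_{N+t-1}$ has modulus at least $c'\rho^N$, with $c'>0$ independent of $N$. The other eigenvalues contribute $o(\rho^N)$. ∎

### B.3 Proof of Theorem 5

Fix $0<\varepsilon<\Delta/2$. Fix $\beta$ as in Lemma 13, with $e^{\varepsilon\beta}>2\kappa$. Constants may depend on $\beta$ and $O$, but not on $N$, $\ell$ or $n$.

*Cutting bonds.* Let $H'$ be a sum of open-chain Hamiltonians on disjoint intervals, and let $V$ be a sum of at most two further bonds. Applying (4) to single-site factors shows that $\|e^{tH'}Ve^{-tH'}\|\le C$ for $0\le t\le\beta$. By Grönwall's inequality, $e^{\beta(H'+V)}e^{-\beta H'}$ and its inverse are bounded by a constant.

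So adding $V$ to $H'$ changes $\|e^{\beta H'}Ae^{-\beta H'}\|_2$ by at most a constant factor, for every $A$. Open the ring, then attach the two half-lines. This gives
$$\|e^{\beta H_N}S_Ne^{-\beta H_N}\|_2\le C\|e^{\beta L}S_N\|_2 .$$

*Changing the ends.* Take the partial traces of $(T_a^-\otimes1\otimes T_b^+)\Sigma_{N+s}$ over the two end blocks, and sum them with weights $(\mathsf J^{-1})_{ba}$. By (2), the result is $(2i)^NS_N$. A normalized partial trace is an average of conjugations by Pauli products. Hence
$$(2i)^NS_N=\sum_jB_j\Sigma_{N+s}B_j',$$
with a bounded number of bounded operators $B_j,B'_j$. Each is a product of two operators supported on the end blocks.

Since $e^{\beta L}$ is multiplicative, (4) gives $\|e^{\beta L}S_N\|_2\le C\|e^{\beta L}\Sigma_{N+s}\|_2$. With $\nu_\ell=\mu_{\Sigma_\ell}$, Lemma 13 now yields
$$\int e^{2\beta\omega}\,d\nu_\ell(\omega)\ge c\,e^{2(\Delta-\varepsilon)\beta\ell}$$
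for $\ell$ in an infinite set with bounded gaps.

*Frequencies of the string.* Put $\delta=\Delta-2\varepsilon$. The mass of $\nu_\ell$ is $O((2\kappa)^{2\ell})$, so the region $\omega\le\delta\ell$ contributes a vanishing fraction of this integral. Also, $\int e^{4\beta\omega}d\nu_\ell\le C^\ell$ by (4). The Cauchy–Schwarz inequality then gives $\nu_\ell((\delta\ell,\infty))\ge C^{-\ell}$ for large $\ell$ in our set. Hence, for all $n$,
$$\|L^n\Sigma_\ell\|_2\ge C^{-\ell}(\delta\ell)^n .$$

Choose $\ell=n/\log n+O(1)$ in the set, apply Lemma 8, and let $\varepsilon$ decrease slowly to $0$. We obtain integers $k=k(n)\in[n/2,n+o(n)]$ with
$$\|L^kO\|_2\ge e^{-o(n)}\,k!\,(\Delta/\log n)^k. \tag{10}$$
Together with Proposition 1, this proves $\overline\Gamma=\Delta$.

*The lower limit.* The function
$$G_n(x)=\frac1{2n}\log\int|\omega|^{2xn}\,d\mu_O-x\log\frac{\Delta n}{\log n}$$
is convex on $(0,2]$, and $\Gamma_n=e\Delta\,e^{G_n(1)}$. By (5) and convexity, $G_n\le G+o(1)$ locally uniformly, where $G(x)=x\log x-x$.

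Apply (10) with $\lfloor2n\log2\rfloor$ in place of $n$. This gives points $x_n$ with $G_n(x_n)\ge G(x_n)-o(1)$, whose limit points lie in $[\log2,2\log2]$.

Along a subsequence, let $x_n\to x$. Compare $G_n(x_n)$ with the value at a nearby point on the side away from $1$. Convexity gives
$$\liminf G_n(1)\ge G(x)+(1-x)G'(x)=\log x-x\ge\log\frac{\log2}2 .$$
Thus $\underline\Gamma\ge(e\log2/2)\Delta$.

*Imaginary time.* Let now $\beta\to\infty$. The upper bound follows from (4). For the lower bound, take $n=\lfloor e^{(\Delta-\varepsilon)\beta}\rfloor$ and $k$ as in (10). The odd moments of $\mu_O$ vanish, and $(2k)!\le4^kk!^2$. Hence
$$\|e^{\beta L}O\|_2^2\ge\frac{(2\beta)^{2k}}{(2k)!}\|L^kO\|_2^2\ge e^{-o(n)}\Big(\frac{\Delta}{\Delta-\varepsilon}\Big)^{n}.$$
Take two logarithms and let $\varepsilon\to0$. ∎

### B.4 Proof of Corollary 6

The moment $\|L^nO\|_2^2$ is a polynomial in $b_1^2,\dots,b_n^2$ with nonnegative coefficients. We compare it with the Meixner–Pollaczek coefficients $\alpha\sqrt{k(k+s-1)}$, whose moments have exponential generating function $(\cos\alpha t)^{-s}$.

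Suppose $b_k\le Ak/\log k$ for large $k$. Put $\alpha=A/((1-\varepsilon)\log n)$ and $s=n^{1-\varepsilon/2}$. For large $n$, the comparison coefficients dominate $b_1,\dots,b_n$. Evaluating the generating function at $t=(1-\varepsilon)\pi/2\alpha$ gives
$$\|L^nO\|_2^2\le(2n)!\,t^{-2n}e^{O(s)}.$$
Letting $\varepsilon\to0$, we get $\overline\Gamma\le4A/\pi$.

Suppose $b_k\ge Ak/\log k$ for large $k$. For large $n$, the coefficients $b_1,\dots,b_n$ dominate those with $\alpha=A/\log n$ and $s=1$. The simple poles of the secant at $\pm\pi/2$ give $\underline\Gamma\ge4A/\pi$.

Therefore
$$\limsup_n\frac{b_n\log n}n\ge\frac\pi4\,\overline\Gamma,\qquad\liminf_n\frac{b_n\log n}n\le\frac\pi4\,\underline\Gamma ,$$
and the corollary follows from Theorems 4 and 5. ∎
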